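\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Comod}{\mathbf{Comod}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ul}{{}_\triangleright U}
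\newcommand{\Ur}{U_\triangleleft}
\newcommand{\Ubl}{{}_\blacktriangleright U}
\newcommand{\Ubr}{U_\blacktriangleleft}

\begin{document}

\title{One-sided and two-sided Hopf structures on finite bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemla, Gavarini and Kowalzig linked the two duals of a finitely generated
projective left Hopf algebroid $U$ by a morphism $S^*$, and proved it invertible
under the hypothesis that $U$ is also a right Hopf algebroid. We show that this
hypothesis is equivalent to the invertibility of $S^*$, and that it holds
automatically in two situations: over noetherian base algebras, given one more
projectivity condition, and over a large class of finite-dimensional base
algebras, given none. In particular, a finitely generated projective full Hopf
algebroid over a noetherian base has a bijective antipode. Over an arbitrary base
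the hypothesis cannot be removed: we construct a left Hopf algebroid, finitely
generated projective in all four senses, for which $S^*$ is not bijective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Finiteness forces the antipode of a Hopf algebra to be bijective. This is due to
Larson and Sweedler \cite{LS} in finite dimension, and to Pareigis \cite{Pa} for
finitely generated projective Hopf algebras over a commutative ring. For a left
bialgebroid $U$ over a possibly noncommutative algebra $A$, existence and
bijectivity of the antipode are replaced by the invertibility of two Hopf-Galois
maps. These two conditions define \emph{left} and \emph{right} Hopf algebroids; see
\S\ref{prelim} for definitions and notation.

Such a $U$ has two duals, $U^*$ and $U_*$. For a left Hopf algebroid, Chemla,
Gavarini and Kowalzig \cite[Thm.~B]{CGK} constructed a morphism
$S^*\colon U^*\to U_*$ generalising the transposed antipode. They proved that it is
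invertible if $U$ is a right Hopf algebroid as well. Hopf structures on the duals
were then obtained by Schauenburg \cite{S3} and made explicit by Kowalzig
\cite{Ko}. In these papers, as in \cite{Ch,HS}, the second Hopf condition is a
separate assumption wherever it is needed. For full Hopf algebroids that are
finitely generated projective in all four senses, B\"ohm \cite{Bo} gave a criterion
for the bijectivity of the antipode and left open whether it always holds.
Sciandra's recent theorem on noetherian Hopf algebras \cite{Sc} extends \cite{LS}
in another direction, keeping the base trivial.

\subsection{Aims and objectives}
Call $U$ \emph{finite} if $\Ul$ and $\Ur$ are finitely generated projective over
$A$. This is the condition under which both duals are right bialgebroids. The
statement one would like to have, in analogy with \cite{LS,Pa}, is that $S^*$ is an
isomorphism for \emph{every} finite left Hopf algebroid. We prove this for large
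classes of base algebras, and disprove it in general.

\subsection{Main results}
In \S\ref{linking} we show that the sufficient conditions in
\cite[Thms.~A(iii) and B(iii)]{CGK} are necessary.

\begin{main}\label{A}
For a finite left Hopf algebroid $U$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S^*\colon U^*\to U_*$ is an isomorphism of right bialgebroids;
\item[(ii)] Ph\`ung's functor $\Comod\text{-}U\to U\text{-}\Comod$ is an
equivalence;
\item[(iii)] $U$ is a right Hopf algebroid.
\end{enumerate}
\end{main}

In \S\S\ref{noeth}--\ref{findim} we give conditions under which (iii) need not be
assumed. A finite-dimensional algebra $A$ is \emph{Gorenstein} if it has finite
injective dimension over itself on both sides. We say that $A$ has
\emph{finitistic corners} if, for each idempotent $e\in A$, there is a bound on the
finite projective dimensions of finitely generated right $eAe$-modules. Algebras of
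finite global dimension and self-injective algebras are Gorenstein. Commutative,
local and representation-finite algebras have finitistic corners.

\begin{main}\label{B}
Let $(U,A)$ be a left Hopf algebroid over a commutative ring $k$, with $\Ur$
finitely generated projective. Then $U$ is a right Hopf algebroid, and $S^*$ is
bijective, in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is left noetherian and $\Ubl$ is finitely generated projective;
\item[(ii)] $U$ is finite, $A$ is a finitely generated $k$-module, and for each
maximal ideal $\mathfrak m\subset k$ the algebra $A/\mathfrak mA$ is Gorenstein or
has finitistic corners.
\end{enumerate}
\end{main}

For $A=k$, part (ii) is Pareigis' theorem. Part (i) answers B\"ohm's question over
noetherian base algebras (Corollary \ref{full}). In \S\ref{examples} we show that
some condition on $A$ is indispensable in both parts.

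\begin{main}\label{C}
Over every nonzero commutative ring $k$ there is a left Hopf algebroid $(U,A)$ such
that $\Ul$, $\Ur$, $\Ubl$ and $\Ubr$ are all finitely generated projective, but $U$
is not a right Hopf algebroid. Hence $S^*$ is not bijective, and Ph\`ung's functor
is not an equivalence.
\end{main}

We do not know whether the homological condition in Theorem \ref{B}(ii) can be
omitted; see Remark \ref{open}.

\section{Preliminaries}\label{prelim}

\subsection{Bialgebroids and Hopf algebroids}
We follow the conventions of \cite{CGK}. Let $k$ be a commutative ring, $A$ a
$k$-algebra, and $(U,A,s,t,\Delta,\epsilon)$ a left bialgebroid. Its four
$A$-actions are
\[
a\triangleright u\triangleleft b=s(a)t(b)u,\qquad
a\blacktriangleright u\blacktriangleleft b=u\,t(a)s(b).
\]
A left $U$-module is an $A$-bimodule through $\triangleright$ and $\triangleleft$.
The category $U\text{-}\Mod$ is monoidal, and its forgetful functor to
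$A$-bimodules is strict monoidal. Conversely, every such monoidal structure on the
modules over an $A^{\rm e}$-ring comes from a bialgebroid structure
\cite[Thm.~5.1]{S1}. The Hopf-Galois maps
\begin{align*}
\alpha_\ell&\colon \Ubl\otimes_{A^\op}\Ur\to\Ur\otimes_A\Ul,&
u\otimes v&\mapsto u_{(1)}\otimes u_{(2)}v,\\
\alpha_r&\colon \Ubr\otimes_A\Ul\to\Ur\otimes_A\Ul,&
u\otimes v&\mapsto u_{(1)}v\otimes u_{(2)}
\end{align*}
are $U$-linear, where $U$ acts on the first factor of the domain and diagonally on
the codomain. One calls $U$ a left (resp.\ right) Hopf algebroid if $\alpha_\ell$
(resp.\ $\alpha_r$) is bijective.

For a bimodule $X$ put $X^*=\Hom_{A^\op}(X,A)$ and $X_*=\Hom_A(X,A)$. If $U$ is a
left Hopf algebroid, write $u_+\otimes u_-=\alpha_\ell^{-1}(u\otimes1)$ and
\[
S^*\colon U^*\to U_*,\qquad S^*(\phi)(u)=\epsilon\bigl(u_+\,t(\phi(u_-))\bigr).
\]
We use the following facts from \cite[\S\S4.2, 5.1]{CGK}. The map $S^*$ is a
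morphism of $A^{\rm e}$-rings, and of right bialgebroids if $U$ is finite. It is
bijective if $U$ is also a right Hopf algebroid. If $\Ur$ is finitely generated
projective, left $U$-comodules are the same as right $U^*$-modules, via
$n\phi=\phi(n_{(-1)})n_{(0)}$. If $U$ is finite, right comodules are likewise right
$U_*$-modules, and Ph\`ung's functor is restriction of scalars along $S^*$.

\subsection{Dual objects}
Tensor products of objects and morphisms are often written by juxtaposition, and
composition is written $\circ$. We write $X\mid Y$ if $X$ is a direct summand of
$Y^{\oplus n}$ for some $n$. This relation is transitive and compatible with tensor
products. A bimodule is \emph{left} (\emph{right}) \emph{projective} if it is
finitely generated projective as a left (right) $A$-module.

In a monoidal category, a \emph{right dual} of $X$ is an object $X^*$ with maps
$\ev\colon X^*X\to\mathbb I$ and $\coev\colon\mathbb I\to XX^*$ satisfying the
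triangle identities. Then $X$ is a \emph{left dual} of $X^*$, written $X=(X^*)_*$.
For bimodules this agrees with the notation above, and $X$ has a right (left) dual
exactly if it is right (left) projective. Dualising is fully faithful and reverses
tensor products. Moreover
\begin{equation}\label{adj}
\Hom(X^*V,W)\cong\Hom(V,XW),\qquad \Hom(VX,W)\cong\Hom(V,WX^*),
\end{equation}
and, in the additive case,
\begin{equation}\label{tri}
X\mid XX^*X,\qquad X^*\mid X^*XX^*.
\end{equation}

\begin{lemma}\label{duals}
Let $U$ be a left bialgebroid.
\begin{enumerate}
\item[(i)] If $U$ is a left Hopf algebroid, every right projective $U$-module $X$
has a right dual in $U\text{-}\Mod$. If $Y$ is a finitely generated projective
$U$-module, so are $YX$ and $X^*Y$.
\item[(ii)] If the regular module has a right dual in $U\text{-}\Mod$, then $U$ is
a left Hopf algebroid.
\end{enumerate}
The mirror statements hold for right Hopf algebroids and left duals.
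\end{lemma}

\begin{proof}
(i) The forgetful functor preserves the inner homs $\Hom_{A^\op}(X,-)$ by
\cite[Thm.~3.5]{S2}, so the duality of bimodules lifts to $U\text{-}\Mod$. By
\eqref{adj}, the functors $\Hom_U(YX,-)$ and $\Hom_U(X^*Y,-)$ preserve all
colimits.

(ii) For a $U$-module $V$, the map $\Hom_U(\alpha_\ell,V)$ is
$\Hom_U(UU,V)\to\Hom_{A^\op}(U,V)$, $f\mapsto f(1\otimes-)$. This is the composite
of the bijections $\Hom_U(UU,V)\cong\Hom_U(U,VU^*)\cong VU^*\cong\Hom_{A^\op}(U,V)$.

For the mirror statements, pass to the coopposite bialgebroid.
\end{proof}

\section{The linking map and the second Hopf-Galois map}\label{linking}

\begin{proof}[Proof of Theorem \ref{A}]
Restriction along a ring map is an equivalence exactly if the map is bijective, as
the unit of the induction-restriction adjunction shows. So (i) and (ii) are
equivalent. Since (iii) implies (i) by \cite{CGK}, it remains to deduce (iii) from
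(i).

For $U$-modules $Y$ and $V$, consider the natural map
\[
\theta_{Y,V}\colon\Hom_U(YU,V)\to\Hom_A(Y,V),\qquad f\mapsto f(-\otimes1).
\]
Then $\theta_{U,V}=\Hom_U(\alpha_r,V)$. The map $\alpha_\ell$ identifies $U^*$ with
$\Hom_U(UU,A)$, by sending $\phi$ to
$u\otimes v\mapsto\epsilon(u_+t(\phi(u_-v)))$. Under this identification
$\theta_{U,A}=S^*$. So (i) implies that $\theta_{Y,A}$ is bijective for every
finitely generated projective $Y$. In particular this holds for $Y=U^*U$, by Lemma
\ref{duals}.

The first adjunction in \eqref{adj} applies both to $U$-linear and to left
$A$-linear maps, and it identifies $\theta_{U^*U,A}$ with $\theta_{U,U}$. Hence
$\Hom_U(\alpha_r,U)$ is bijective. The domain and codomain of $\alpha_r$ are
finitely generated projective $U$-modules, so $\alpha_r$ is bijective.
\end{proof}

\section{Noetherian base algebras}\label{noeth}

Here we prove Theorem \ref{B}(i). The idea that duals of projective objects are
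projective and can be counted comes from the theory of finite tensor categories
\cite[Ch.~4]{EGNO}. We apply it to comodules, counting idempotent ideals instead of
simple objects.

\subsection{A finiteness property of the dual ring}
Put $R=U^*$, and let $G$ be the left $U$-comodule corresponding to the regular
right $R$-module. Its bimodule structure is $(a\phi b)(u)=a\,\phi(u\,t(b))$. In
particular $G$ is left projective.

\begin{lemma}\label{idem}
If $A$ is left noetherian, $R$ has only finitely many idempotent ideals.
\end{lemma}

\begin{proof}
Write $l_a$ and $r_a$ for left and right multiplication on $A$. The operators by
which $R$ acts on the unit comodule $A$ include all $r_b$. They form a quotient of
the left $A$-module $G$, with $a$ acting by composition with $l_a$. So there are
$b_1,\dots,b_n$ such that every $r_c$ has the form $\sum_i l_{a_i}r_{b_i}$.
Evaluate the standard alternating polynomial of degree $n+1$ at
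$r_{c_0},\dots,r_{c_n}$, and expand one argument at a time. The $l_a$ commute with
all $r_b$, and each resulting term has a repeated argument, so the value is zero.
Thus $A$ satisfies a polynomial identity, and so do all matrix rings over $A$
\cite[\S13.4]{MR}.

Left multiplication embeds $R$ into $\End_A(G)$, a corner of a matrix ring over
$A^\op$. So $R$ is a PI ring. It is right noetherian, as its right ideals are left
$A$-submodules of $G$. By \cite{RS}, a PI ring with the ascending chain condition
on ideals has only finitely many idempotent ideals.
\end{proof}

\subsection{Proof of Theorem \ref{B}(i)}
By Schauenburg's theorem \cite[Thm.~2.1]{S3}, the forgetful functor from
$U\text{-}\Comod$ to bimodules preserves the inner homs $\Hom_A(N,-)$. So every
left projective comodule has a left dual in $U\text{-}\Comod$. Let $H=G_*$. As a
left $A$-module $H\cong\Ubl$, so $H_*$ exists too. By \eqref{adj} we have
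$\Hom(HGH,V)\cong\Hom(G,H_*VG)$, which preserves colimits in $V$. Since
$H\mid HGH$, it follows that $H$ is a finitely generated projective $R$-module.

Write $\End(H)=pR'p$, with $p$ an idempotent in a matrix ring $R'$ over $R$. The
map $J\mapsto R'JR'$ embeds the idempotent ideals of $pR'p$ into the idempotent
ideals of $R'$ contained in $R'pR'$. On the other hand,
$\End(H)\cong\End(G)^\op=R^\op$ has as many idempotent ideals as $R'$, and this
number is finite by Lemma \ref{idem}. Therefore $R'pR'=R'$, that is, $H$ generates
$U\text{-}\Comod$.

For a left comodule $N$, let
\[
\sigma_N\colon N\otimes_AU\to U\otimes_AN,\qquad
n\otimes u\mapsto n_{(-1)}u\otimes n_{(0)}.
\]
This is natural in $N$, with $\sigma_A=\id$ and
$\sigma_{NN'}=(\sigma_NN')\circ(N\sigma_{N'})$. Hence $\sigma_H$ has the inverse
$(HU\ev)\circ(H\sigma_GH)\circ(\coev\,UH)$. Domain and codomain of $\sigma_N$
preserve colimits in $N$, and $H$ is a generator, so every $\sigma_N$ is
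invertible. For the regular comodule $N=U$ we have $\sigma_N=\alpha_r$. \qed

\section{Finite-dimensional base algebras}\label{findim}

In this section we prove Theorem \ref{B}(ii). Duals of projective objects need no
longer be projective, so the previous argument does not apply.

\subsection{Two reductions}
It suffices to treat the case where $k$ is a field. Indeed, $U/\mathfrak mU$ is a
finite left Hopf algebroid over $A/\mathfrak mA$, whose Hopf-Galois maps are the
reductions of those of $U$. Suppose $\alpha_r$ is bijective modulo every
$\mathfrak m$. Then it is onto by Nakayama's lemma, and it splits because $UU$ is a
projective $U$-module. Its kernel is a finitely generated $k$-module that vanishes
modulo every $\mathfrak m$, hence is zero.

From now on $k$ is a field, $A$ is finite-dimensional, $U$ is a finite left Hopf
algebroid, and all modules are finite-dimensional. Let $\cP$ be the category of
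projective $U$-modules, and $\cP^*$ that of their right duals. Thus $V\in\cP^*$ if
and only if $V\mid U^*$.

\begin{lemma}\label{finish}
If $UU^*\in\cP^*$, then $U$ is a right Hopf algebroid.
\end{lemma}

\begin{proof}
Call a morphism $f$ \emph{regular} if $f\circ f'\circ f=f$ for some $f'$. Let
$d\colon P_1\to P_0$ be a projective presentation of the $U$-module $A$. As $A$ is
right projective, $d$ is regular as a map of right $A$-modules. So $Ud^*$ is
regular as a map of left $A$-modules, and its kernel is $U$. By hypothesis
$Ud^*\cong g^*$ for a morphism $g$ in $\cP$. Dualising back shows that $g$ is
regular as a map of right $A$-modules. Its cokernel $Z$ is therefore right
projective, and $Z^*\cong U$. Now apply the mirror image of Lemma \ref{duals}(ii).
\end{proof}

\subsection{The Gorenstein case}
A module $T$ over a finite-dimensional algebra is \emph{tilting} if it has finite
projective dimension, $\Ext^{>0}(T,T)=0$, and the regular module has a finite
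coresolution by modules $V\mid T$. Such a module has as many non-isomorphic
indecomposable summands as the regular module \cite[Thm.~1.19]{Mi}.

\begin{proposition}\label{gor}
If $A$ is Gorenstein, then $UU^*\in\cP^*$.
\end{proposition}

\begin{proof}
Let $d$ be the injective dimension of $A_A$. Since $A$ is Gorenstein, right
$A$-modules of finite injective dimension have projective dimension at most $d$.

Let $X$ be a left and right projective $U$-module. The functor $\Hom_{A^\op}(X,-)$
is exact and preserves injectives, so the right $A$-module $X^*$ has projective
dimension at most $d$. Thus the $d$-th $U$-syzygy of $X^*$ is right projective.
Tensoring a resolution with $U$ and using Lemma \ref{duals}, we find that $UX^*$
has projective dimension at most $d$ over $U$. Put $T=UU^*$. The adjoint functors
$-\otimes U$ and $-\otimes U^*$ are exact and $UX^*U$ is projective, so
\begin{equation}\label{ext}
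\Ext^i_U(UX^*,T)\cong\Ext^i_U(UX^*U,U)=0\qquad(i>0).
\end{equation}

Take a projective resolution $P_\bullet$ of the $U$-module $A$, with syzygies
$\Omega_0=A,\Omega_1,\dots$. These are all left and right projective. Putting
$K_j=U\Omega_j^*$, we obtain $K_0=U$ and exact sequences
$0\to K_j\to UP_j^*\to K_{j+1}\to0$. By \eqref{ext} and dimension shifting,
\[
\Ext^1_U(K_{d+1},K_d)\cong\Ext^{d+1}_U(K_{d+1},K_0)=0.
\]
So $K_d\mid T$, and $T$ is tilting. Now $U^*\mid U^*UU^*\mid T$, and $U^*$ has as
many non-isomorphic indecomposable summands as $U$. Hence $T\mid U^*$.
\end{proof}

\subsection{A Perron--Frobenius argument}\label{PF}
This subsection makes no homological assumption on $A$. An \emph{ideal} is a full
subcategory $\cI\subseteq\cP$ closed under finite sums, summands, and tensoring
with $U$ on either side. For $X,Y\in\cP$ we have
\begin{equation}\label{ideal}
X^*Y\in\cI\quad\text{if }X\in\cI\text{ or }Y\in\cI.
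\end{equation}
Indeed, $X^*Y$ is a projective quotient of some $(UY)^{\oplus n}$, which settles
the case $Y\in\cI$. The other case follows from it, since $X^*Y\mid X^*(XX^*Y)$.

Fix ideals $\cI'\subsetneq\cI$ with no ideal strictly between them. Let $P'$ and
$P$ be additive generators of $\cI'$ and $\cI$, and put $E=P^*P\in\cI$. Then
\begin{equation}\label{E}
P\mid PE,\qquad EU\mid E,\qquad EE\mid E\mid EE,\qquad E^*E\mid E\mid E^*E.
\end{equation}
Only $E\mid EE$ and $E\mid E^*E$ need comment. They hold because $E$ is a coalgebra
with counit $\ev_P$ and coproduct $\delta=P^*\coev\,P$, and because
$(\ev_EE)\circ(E^*\delta)$ is left inverse to $(\ev_P)^*E\colon E\to E^*E$.

\begin{proposition}\label{cell}
Every indecomposable summand $W$ of $EE^*$ satisfies $W\mid E^*$ or $WE\in\cI'$.
\end{proposition}

Steps 1--3 below adapt the cell quotients and positive idempotents of \cite{KM} and
\cite[Thm.~2]{KMMZ} to a setting with duals on one side only.

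\begin{proof}
\emph{Step 1: a quotient category.}
Let $\cS$ be the category of modules $V\mid E\oplus EE^*$. By \eqref{tri} and
\eqref{E}, it contains $E^*$ and is closed under tensor products. Every $V\in\cS$
satisfies $VE\mid E$, and $V\mid EV'$ for some $V'$. Call $V$ \emph{negligible} if
$VE\in\cI'$. By \eqref{ideal}, negligible objects are stable under tensoring with
$\cS$ on both sides. An object $X\mid E$ is negligible exactly if $X^*$ is, by
\eqref{tri}. The object $E$ is not negligible, as $P\mid PEE$.

Divide $\cS$ by those morphisms $f$ for which no identity of a non-negligible
indecomposable object factors through any $VfW$, with $V,W\in\cS\cup\{A\}$. They
form a tensor ideal, because indecomposables have local endomorphism rings. The
quotient $\overline\cS$ is a Krull--Schmidt category whose indecomposables are the
non-negligible ones of $\cS$. The first adjunction in \eqref{adj} descends to it
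for $X\mid E$. From now on we work in $\overline\cS$, and must show that
$EE^*\mid E^*$ there.

Let $K$ be the real split Grothendieck algebra of $\overline\cS$. Its basis of
indecomposables has non-negative structure constants. Every morphism $f$ is
isomorphic to $\id_Z\oplus f'$ with $f'$ in the radical. The class $\rk f=[Z]\in K$
depends only on $f$ and is additive on direct sums. We claim that
\begin{equation}\label{simple}
E\mid EVE\quad\text{if }V\ne0,\qquad\quad \rk(EE^*fE)\ne0\quad\text{if }f\ne0.
\end{equation}
If $V$ is not negligible, the ideal generated by $\cI'$ and $VE$ is $\cI$. So
$E\mid P'\oplus UVEU$ as modules. Tensoring with $E$ on both sides and using
\eqref{E} gives the first claim.

For the second, let $\id_X$ factor through $VfW$, with $X$ a nonzero
indecomposable. The target $Y$ of $f$ is a summand of some $EV'$, so
$\coev\,Y\colon Y\to EE^*Y$ is a split monomorphism. Hence $f$ factors through
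$EE^*f$, and $\id_{XE}$ factors through $(VEE^*)f(WE)$. Since $XE\neq0$,
$VEE^*\mid EE^*$ and $WE\mid E$, the claim follows.

\emph{Step 2: a positive idempotent.}
Let $K_E$ and $K_{E^*}$ be the spans of the summands of $E$ and of $E^*$. Duality
gives an anti-isomorphism $x\mapsto x^*$ from $K_E$ to $K_{E^*}$ that preserves the
bases. If $0\ne X\mid E$, then dualising \eqref{simple} gives $E^*\mid E^*X^*E^*$,
whence
\[
E\mid E^*E\mid E^*X^*E^*E\mid(E^*X^*)X(X^*E^*E)\mid E^*XE.
\]
So the operator $\Psi(x)=[E^*]x[E]$ on $K_E$ has a strictly positive matrix. By the
Perron--Frobenius theorem it has a strictly positive eigenvector $p$, and every
non-negative eigenvector is a multiple of $p$.

Left multiplication by $[E^*]$ and right multiplication by $[E]$ commute with
$\Psi$, so $p$ is an eigenvector of both. Dualising, $p^*$ is an eigenvector of
left multiplication by $[E^*]$. It follows that $p^2$, $p^*p$, and $pxp$ for
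$x\geq0$ in $K$, are multiples of $p$. The first two are nonzero by \eqref{E}.
Normalise $p$ so that $p^2=p$. Then $p^*$ is idempotent, which forces $p^*p=p$.
Consequently $q=pp^*$ satisfies
\[
q^2=q,\qquad p^*qp^*=q,\qquad pq=q.
\]
The basis elements occurring in $q$ are exactly the indecomposable summands of
$EE^*$. By \eqref{simple}, $qxp\ne0$ whenever $0\ne x\ge0$.

\emph{Step 3: $E^*fE$ is regular for every morphism $f$.}
Write $q=\sum q_V[V]$ and $p=\sum p_X[X]$ in the basis, and set
\[
\rho(f)=\sum_{V,X}q_Vp_X\,\rk(VfX).
\]
By \eqref{simple}, $\rho(f)=0$ only if $f=0$. As $q$ and $p$ are idempotent,
$\rho(f)=\sum q_Vp_X\,\rho(VfX)$. Write $VfX\cong\id_Z\oplus f_{V,X}$ with
$f_{V,X}$ radical. Since $\rho(\id_Z)=q[Z]p$, we get
\[
\rho(f)=q\,\rho(f)\,p+\sum_{V,X}q_Vp_X\,\rho(f_{V,X}).
\]
Multiplying by $q$ on the left and by $p$ on the right shows that the last sum,
whose terms are non-negative, vanishes. So $f_{V,X}=0$ for all indecomposable
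$V\mid EE^*$ and $X\mid E$. As $E^*\mid EE^*$, the morphism $E^*fE$ is regular.

\emph{Step 4: counting.}
Write $q=b+c$, where $b\in K_{E^*}$ and $c$ involves only the other basis elements.
The operator $\Phi(x)=p^*xp^*$ is idempotent and preserves non-negativity. By Step
2 and \eqref{simple}, it sends each nonzero $x\geq0$ in $K_{E^*}$ to a positive
multiple of $p^*$. Let $b'$ be the $K_{E^*}$-component of $\Phi(c)$. From
$\Phi(q)=q$ we get $b=\Phi(b)+b'$, hence $\Phi(b')=0$ and $b'=0$. Thus $b=\tau p^*$
for a scalar $\tau$. Moreover, if $W$ occurs in $c$, then $E^*WE^*$ and $E^*$ have
no nonzero summand in common.

Let $g\colon E^*\to W$ be a morphism to such a $W$. By the triangle identity,
$h=E^*gE^*$ is a retract of $\bigl(E^*(gE^*)E\bigr)E^*$. So $h$ is regular by Step
3. Its source and target have no nonzero summand in common, so $h=0$. Then
$EE^*gE^*E=0$. Since $E\mid E^*E$, \eqref{simple} yields $g=0$.

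Extend $\dim\Hom_{\overline\cS}$ to a bilinear form $\langle\,,\rangle$ on $K$. We
have just shown that $\langle p^*,c\rangle=0$. By adjunction,
\[
\tau\langle p^*,p^*\rangle=\langle p^*,pp^*\rangle
=\langle p^*p^*,p^*\rangle=\langle p^*,p^*\rangle>0.
\]
So $\tau=1$ and $q=p^*+c$. Multiplying by $p$ on the left gives $pc=0$. Hence $c=0$
by \eqref{simple}, as required.
\end{proof}

\subsection{The case of finitistic corners}
Let $X,Y\in\cP$. As $X$ is left projective, the functor $V\mapsto\Hom_U(Y,VX)$ is
exact. It is therefore represented by a projective module $L=L(Y,X)$, with a
universal map $\eta\colon Y\to LX$. Let $\kappa(Y,X)\colon L^*\to XY^*$ correspond
to $\eta$ under \eqref{adj}. For $V\in\cP$, composition with $\kappa(Y,X)$ is the
bijection
\[
\Hom(V^*,L^*)\cong\Hom(L,V)\cong\Hom(Y,VX)\cong\Hom(V^*,XY^*).
\]
Therefore
\begin{equation}\label{kappa}
\kappa(Y,X)\text{ is invertible}\iff XY^*\in\cP^*.
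\end{equation}
For $Z\in\cP$, comparing the represented functors by means of \eqref{adj} gives
\begin{equation}\label{L}
L(Z^*Y,X)=Z^*L,\qquad L(Y,Z^*X)=LZ.
\end{equation}
The universal maps are $Z^*\eta$ and $(L\,\coev\,X)\circ\eta$, respectively. In
particular $\kappa(Y,Z^*X)=Z^*\kappa(Y,X)$.

\begin{proposition}\label{corner}
If $A$ has finitistic corners, then $UU^*\in\cP^*$.
\end{proposition}

\begin{proof}
We use induction along a maximal chain of ideals from $0$ to $\cP$. In the notation
of \S\ref{PF}, we assume $P'U^*\in\cP^*$ and prove $PU^*\in\cP^*$.

\emph{Step 1: $P\mid E$ and $PP^*\in\cP^*$.}
Each summand $W$ of $EE^*$ satisfies $W\mid WEE^*$, by the triangle identity. If
$WE\in\cI'$, this gives $W\mid P'U^*$. So Proposition \ref{cell} implies
$EE^*\in\cP^*$.

Consider $\kappa=\kappa(E,P)\colon L^*\to PE^*$. Here $L=P^*L(P,P)\in\cI$, by
\eqref{L} and \eqref{ideal}. The map $P^*\kappa=\kappa(E,E)$ is invertible by
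\eqref{kappa}, so $\Hom(\kappa,PV)$ is bijective for all $V$. Both $PE^*$ and
$L^*\mid(L^*L)L^*$ are summands of modules of the form $PV$. Hence $\kappa$ is
invertible. It follows that $P\mid PE^*E\cong L^*E\mid E$, and then
$PP^*\mid PE^*\in\cP^*$.

\emph{Step 2: passage to left $A$-modules.}
Now let $L=L(U,P)$. Since $P\mid P^*P$, \eqref{L} gives $L\mid LP$, so $L\in\cI$.
Let $W=U\otimes_AP_*$, which is just an $A$-bimodule, and let $\gamma\colon W\to L$
be the mate of $\eta\colon U\to LP$. This is a map of right projective bimodules
with $\gamma^*=\kappa(U,P)$. So we must show that $\gamma$ is bijective.

By \eqref{L}, the dual of $P^*\gamma$ is $\kappa(P^*U,P)$. This is invertible by
Step 1, as $P^*U\in\cI$. So $P^*\gamma$ is bijective, and hence so is
$\Hom_A(\gamma,P)$. Let $F_\bullet$ be a projective resolution of the left
$A$-module $P_*$. Then $UF_\bullet$ is a projective resolution of $W$, and
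$P^*UF_\bullet$ is one of the projective module $P^*W\cong P^*L$. From
$\Hom_A(UF_\bullet,P)\cong\Hom_A(P^*UF_\bullet,A)$ we conclude that
$\Ext^{>0}_A(W,P)=0$.

Choose an idempotent $e\in A$ with $P\mid Ae\mid P$ as left $A$-modules. As left
$A$-modules we also have $P\mid E\mid P^*\mid EP^*\mid E\mid P$. Hence
$P\mid eA\mid P$ as right $A$-modules. Let $N$ be a left $A$-module with $eN=0$.
Tensoring a projective resolution of $U^*$ with $P$ resolves $PU^*$ by objects of
$\cI$. These are right projective and are killed by $-\otimes_AN$. So
$\Tor^A_i(PU^*,N)=0$ for all $i\ge0$, and the same holds for
$P^*\mid EP^*\mid PU^*$. The bimodules $PU^*$ and $P^*$ are left projective, with
left duals $W$ and $P$. By adjunction,
\begin{equation}\label{closed}
\Ext^i_A(N,W)=0=\Ext^i_A(N,Ae)\qquad(i\geq0,\ eN=0).
\end{equation}

\emph{Step 3: passage to the corner $B=eAe$.}
By \eqref{closed}, the terms of a minimal injective resolution of $Ae$ are sums of
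summands of $\Hom_k(eA,k)$. Hence $\Ext^i_A(M,Ae)\cong\Ext^i_B(eM,B)$ for all $M$.
So $\Hom_B(e\gamma,B)$ is bijective and $\Ext^{>0}_B(eW,B)=0$. Also $eL$ is
projective over $B$, as $L\mid Ae$. A projective resolution $G_\bullet\to eW$
therefore yields a complex
\begin{equation}\label{complex}
\cdots\to G_1\to G_0\to eL\to0
\end{equation}
of projective $B$-modules whose $B$-dual is exact.

Every cokernel in the dual complex has finite projective dimension. For each $n$,
it is also an $n$-th syzygy of a later cokernel. As these dimensions are bounded by
hypothesis, all the cokernels are projective. So the dual complex is split exact,
hence so is \eqref{complex}, and $e\gamma$ is bijective.

Thus $e$ kills the kernel and the cokernel of $\gamma$. By \eqref{closed}, $\gamma$
is a split monomorphism of left $A$-modules. Its cokernel then embeds into
$L\mid Ae$, and vanishes by \eqref{closed} again.
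\end{proof}

Propositions \ref{gor} and \ref{corner}, together with Lemma \ref{finish}, complete
the proof of Theorem \ref{B}(ii).

\section{Examples and applications}\label{examples}

\subsection{A finite left Hopf algebroid that is not right Hopf}
We start from monotone self-maps of $\mathbb N$, a source of one-sided duality that
goes back to Lambek \cite{La}. We then adjoin infinite families of such maps in
order to obtain a single generator.

Let $\Lambda$ be the monoid of order-preserving maps
$x\colon\mathbb N\to\mathbb N=\{0,1,\dots\}$ with $x(n)=n$ for almost all $n$,
ordered pointwise. For $x,y,w\in\Lambda$ with $w(0)=0$, define elements of
$\Lambda$ by
\begin{gather*}
x^*(n)=\min\{m: n\le x(m)\},\qquad w^\circ(m)=\max\{n: w(n)\le m\},\\
(y/x)(m)=\max\bigl(\{0\}\cup\{y(n):x(n)\le m\}\bigr).
\end{gather*}
Directly from the definitions, for all $v,w,x,y\in\Lambda$,
\begin{equation}\label{lambek}
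\begin{gathered}
x^*x\le1\le xx^*,\qquad x^*(0)=0,\qquad y\le vx\iff y/x\le v,\\
w\le x^*\iff w(0)=0\text{ and }x\le w^\circ.
\end{gathered}
\end{equation}

Define an essentially small monoidal category $\cG$ as follows. Its objects are the
families $X=(x_i)_{i\in I}$ in $\Lambda$, with $I$ at most countable. A morphism
$X\to Y=(y_j)_{j\in J}$ is a relation $r\subseteq I\times J$ such that $x_i\le y_j$
for all $(i,j)\in r$. Morphisms are composed as relations. Put
$XY=(x_iy_j)_{I\times J}$, with unit the one-element family $\mathbb I=(1)$. By
\eqref{lambek}, the diagonal relations make $X^*=(x_i^*)$ a right dual of $X$.
Moreover, there are bijections, natural in $V$,
\begin{equation}\label{rep}
\cG(Y,VX)\cong\cG(Y/X,V),\qquad \cG(Y,V^*)\cong\cG(V,Y^\circ),
\end{equation}
where $Y/X=(y_j/x_i)_{J\times I}$ and $Y^\circ=(y_j^\circ)_{y_j(0)=0}$.

Let $P$ be a family in which every element of $\Lambda$ occurs infinitely often.
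Every object of $\cG$ is a retract of $P$. It is also a retract of $E=P^*P$, since
$1$ occurs in $P^*$. Let $k\cG$ be the free $k$-linear category on $\cG$, in which
the empty relation is a basis element like any other. Define
\[
A=k\cG(P,P),\qquad U=k\cG(E,E)^\op,\qquad
s(a)=a^*\otimes\id_P,\qquad t(a)=\id_{P^*}\otimes a.
\]
This makes $U$ an $A^{\rm e}$-ring.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{The bialgebroid structure.}
The $k$-linear presheaves on $k\cG$ form a monoidal category under Day convolution
\cite{Da}. The tensor product preserves colimits in each variable, and the Yoneda
embedding $X\mapsto h_X$ is strong monoidal. All $h_X$ are retracts of $h_E$. So
$M\mapsto M(E)$ is an equivalence with $U\text{-}\Mod$, sending $h_E$ to the
regular module.

The $A$-bimodule underlying $h_X$ is $F(X)=k\cG(E,X)\cong k\cG(P,PX)$. Here $A$ acts
on the left by postcomposition with $a\otimes\id_X$, and on the right by
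precomposition. We have $F(\mathbb I)=A$, and there are associative and unital
natural maps
\[
F(X)\otimes_AF(Y)\to F(XY),\qquad f\otimes g\mapsto(f\otimes\id_Y)\circ g.
\]
They are bijective. Indeed, the composition map
$k\cG(P,Z)\otimes_Ak\cG(P,PY)\to k\cG(P,ZY)$ is bijective for $Z=P$, hence for its
retract $Z=PX$. The forgetful functor from $U\text{-}\Mod$ to bimodules preserves
colimits, so this strong monoidal structure extends from the $h_X$ to all modules.
By \cite[Thm.~5.1]{S1}, $U$ is a left bialgebroid. Since $h_E$ has the right dual
$h_{E^*}$, it is a left Hopf algebroid by Lemma \ref{duals}.

\emph{Finiteness.}
By \eqref{adj} and \eqref{rep}, there are isomorphisms of $A$-modules
\begin{align*}
\Ur&\cong k\cG(P,PE),& \Ul&\cong k\cG(P/E,P),\\
\Ubr&\cong k\cG\bigl(P,(E/P)^\circ\bigr),& \Ubl&\cong k\cG(P^{**}E,P).
\end{align*}
In the left column $A$ acts by precomposition, and in the right column by
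postcomposition. As every object is a retract of $P$, each of these four modules is
a direct summand of $A$.

\emph{Failure of the second Hopf condition.}
Suppose that $U$ is a right Hopf algebroid. By Lemma \ref{duals}, $h_E\cong Z^*$
for some presheaf $Z$. The functor $\Hom(Z,-)\cong\Hom(h_{\mathbb I},-\otimes Z^*)$
preserves colimits, so $Z\mid h_P$ and therefore $h_E\mid h_{P^*}$.

Let $z\in\Lambda$ be given by $z(0)=1$ and $z(n)=n$ for $n\ge1$, and view it as a
one-element family. Then $h_z\mid h_{P^*}$. So $\id_z$ is a $k$-linear combination
of composites $z\to P^*\to z$ of morphisms of $\cG$. But $x^*(0)=0<z(0)$ for all
$x\in\Lambda$, so the only morphism $z\to P^*$ is the empty relation. All these
composites are therefore empty, whereas $\id_z$ is a different basis element. This
is a contradiction. The last assertions of the theorem follow from Theorem \ref{A}.
\end{proof}

\subsection{The case of a full Hopf algebroid}
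We take full Hopf algebroids in the sense of \cite[Def.~2.2]{Bo}, where the
antipode $S$ is not required to be bijective. Let $(U,B,s^r,t^r,\partial)$ be the
constituent right bialgebroid, with coproduct $u\mapsto u^{(1)}\otimes u^{(2)}$.
The constituent left bialgebroid is a left Hopf algebroid, with
$u_+\otimes u_-=u^{(1)}\otimes S(u^{(2)})$ \cite[Prop.~2.4]{Bo}.

\begin{corollary}\label{full}
If the left bialgebroid of a full Hopf algebroid satisfies the hypotheses of
Theorem \ref{B}(i) or (ii), then the antipode is bijective. In particular, this
holds if $A$ is left noetherian and all four $A$-module structures are finitely
generated projective.
\end{corollary}

\begin{proof}
By Theorem \ref{B}, $U$ is a left and a right Hopf algebroid. The right $U$-module
$B$ is freely generated by $1$ over each of $s(A)=t^r(B)$ and $t(A)=s^r(B)$. So it
is an invertible $A$-bimodule. By \cite[Prop.~3.2.1]{CGK}, the functor
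$M\mapsto B\otimes_{A^\op}M$, with action $(b\otimes m)u=bu_+\otimes u_-m$, is then
an equivalence $U\text{-}\Mod\to\Mod\text{-}U$. Under the identification
$m\mapsto1\otimes m$, this action reads
\[
mu=s^r\bigl(\partial(u^{(1)})\bigr)S(u^{(2)})m=S(u)m.
\]
So restriction along $S\colon U^\op\to U$ is an equivalence, and $S$ is bijective.
\end{proof}

\begin{remark}\label{open}
Two questions remain open. First, we do not know whether every finite left Hopf
algebroid over a finite-dimensional algebra is a right Hopf algebroid. By Theorem
\ref{B}(ii), the base of a counterexample would be non-Gorenstein and would have a
corner of infinite finitistic dimension. Such algebras exist according to the
counterexample to the Nakayama conjectures announced in \cite{OAI}, so the
hypothesis cannot be dismissed as vacuous. Second, we do not claim that the example
of Theorem \ref{C} has an antipode. Thus B\"ohm's question for full Hopf algebroids
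is not settled here over arbitrary base algebras.
\end{remark}

\end{document}
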